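# A short proof of the RSK correspondence for arbitrary Coxeter elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dequêne attached to a partition $\lambda$ and a Coxeter element $c$ a map $\mathrm{RSK}_{\lambda,c}$. Using quiver representations, he proved that it is a bijection from fillings of $\lambda$ to reverse plane partitions. We give a short, self-contained proof by induction on the number of boxes. Adding a box changes one diagonal of the output by one of two invertible rules, and both rules follow from one exchange argument for paths. This gives a local description of the map for every $c$. We also determine which $c$ give Gansner's correspondence, correcting a uniqueness statement.

## 1. Introduction

### The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. We identify a partition $\lambda$ with its set of boxes $\{(i,j):j\le\lambda_i\}$, in matrix coordinates, and write $\lambda'$ for its conjugate. A *filling* is a map $\lambda\to\mathbb N$. It is a *reverse plane partition* if it weakly increases along rows and columns. The set of these is $\mathrm{RPP}(\lambda)$. We always read a diagonal of a filling from southeast to northwest, and pad it with zeros.

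Consider an acyclic directed graph with nonnegative vertex weights. Its *Greene–Kleitman invariant* is the sequence whose $k$th partial sum is the largest weight of a union of $k$ directed paths.

Let $\lambda\neq\varnothing$ have $\ell$ rows, and put $n=\ell+\lambda_1$. Number the steps of the southeast boundary of $\lambda$ by $1,\dots,n$, from northeast to southwest. Let $b_i$ be the number of the step at the end of row $i$, and $e_j$ that of the step at the foot of column $j$. Then
$$1=b_1<\dots<b_\ell,\qquad n=e_1>\dots>e_{\lambda_1},\qquad (i,j)\in\lambda\iff b_i<e_j.$$

A *Coxeter element* $c\in\mathfrak S_n$ is a product of the transpositions $s_u=(u,u+1)$, $1\le u<n$, each used once. For $1\le m<n$, the graph $\mathrm{AR}_m(c)$ has vertices $(u,v)$ with $1\le u\le m<v\le n$. Its arrows are $(u,v)\to(c(u),v)$ and $(u,v)\to(u,c(v))$, whenever the target is a vertex.

Given a filling $f$, give the vertex $(b_i,e_j)$ the weight $f(i,j)$, and all other vertices the weight $0$. Then $\mathrm{RSK}_{\lambda,c}(f)$ is the filling whose diagonal $i-j+\lambda_1=m$ is the Greene–Kleitman invariant of $\mathrm{AR}_m(c)$.

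**Theorem 1** (Dequêne [6, 7]). *For every nonempty $\lambda$ and every Coxeter element $c\in\mathfrak S_n$, the map $\mathrm{RSK}_{\lambda,c}$ is a bijection from the fillings of $\lambda$ to $\mathrm{RPP}(\lambda)$.*

The statement in [6] adds that exactly one $c$, up to inversion, gives Gansner's correspondence $\mathrm{RSK}_\lambda$. Such a $c$ always exists, but it is not always unique. Theorem 5 below gives the exact statement.

### Previous proofs

Gansner [10] treated $\mathrm{RSK}_\lambda$, building on work of Knuth, Burge, and Hillman and Grassl. For rectangular $\lambda$ and arbitrary $c$, the theorem is due to Garver, Patrias and Thomas [11], and independently to Dauvergne [4].

Dequêne deduces the general case from his classification of canonically Jordan recoverable subcategories [5]. That classification rests on the theory of generic nilpotent endomorphisms of quiver representations in [11].

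There is a second route. The reordering in Section 2 turns $\lambda$ into a moon polyomino, and Theorem 1 into Dauvergne's RSK correspondence for moon polyominoes [4]. He derives it from invariance theorems for last passage percolation. These in turn use classical RSK, Greene's theorem, and the preservation of passage times under RSK. The related bijections of Rubey [17] and of Johnson and Liu [13] use RSK and promotion.

### What is new

The proof below uses no quiver representations, probability, tableaux or determinants. It assumes neither classical RSK nor the theorems of Greene, Greene–Kleitman or Gansner. No cited result is used in it.

The main observation is that a removable box of $\lambda$ is always a corner of the grid that computes its diagonal. The element $c$ only decides which kind of corner it is. Hence $\mathrm{RSK}_{\lambda,c}$ can be built box by box from two local rules; see (7). A local description for general $c$ is left open in [6], and I have not found this one in the literature.

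The ingredients have well-known antecedents.

- The two rules are the row insertion and Burge rules for Fomin's growth diagrams [8, 14, 15]; see also [1].
- Building ordinary RSK one box at a time is the approach of Pak [16] and Hopkins [12]. For its link with the octahedron recurrence, see [3, 12].
- Lemma 2 is a tropical Plücker relation. Its proof adapts the path exchanges of [2, 9] to paths that may overlap.

## 2. Reordering the rows and columns

For a matrix $X$ over $\mathbb N$, let $\operatorname{sh}X$ be the Greene–Kleitman invariant of its grid, with arrows pointing right and down. An empty matrix has $\operatorname{sh}X=0$. We need three immediate facts.

- Paths may be replaced by chains of the product order, since every chain extends to a path. So deleting a zero row or column does not change $\operatorname{sh}X$.
- Rotating $X$ by $180^\circ$ does not change $\operatorname{sh}X$.
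- An $i\times j$ matrix is covered by $\min(i,j)$ paths. So $\operatorname{sh}X$ vanishes beyond that index, and its sum $|\operatorname{sh}X|$ is the sum of the entries of $X$.

The Coxeter elements are exactly the $n$-cycles that rise from $1$ to $n$ and then fall back to $1$. To see this, note that $s_{n-1}$ commutes with every $s_u$ except $s_{n-2}$. Thus, for $n\ge3$, the Coxeter elements are the products $c's_{n-1}$ and $s_{n-1}c'$, with $c'$ a Coxeter element of $\mathfrak S_{n-1}$. These products insert $n$ just after or just before $n-1$ in the cycle $c'$, and the claim follows by induction.

Choosing $c$ therefore means declaring each of $2,\dots,n-1$ to be *rising* or *falling*. For $i,j\ge2$ put
$$\rho_i=\begin{cases}+&b_i\text{ rising},\\-&b_i\text{ falling},\end{cases}\qquad\qquad \sigma_j=\begin{cases}+&e_j\text{ falling},\\-&e_j\text{ rising},\end{cases}$$
and put $\rho_1=\sigma_1=+$.

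Reorder the rows by placing row $i$ after all of rows $1,\dots,i-1$ if $\rho_i=+$, and before all of them if $\rho_i=-$. Reorder the columns in the same way, using $\sigma$. For $(i,j)\in\lambda$, let $f[i,j]$ be the restriction of $f$ to $\{1,\dots,i\}\times\{1,\dots,j\}$, written as a matrix in these new orders. It is empty if $i=0$ or $j=0$.

The sets $\{1,\dots,m\}$ and $\{m+1,\dots,n\}$ are complementary arcs of the cycle $c$. Hence $\mathrm{AR}_m(c)$ is a grid whose rows and columns are ordered along these two arcs. In the first arc, a rising element follows all smaller elements, and a falling element precedes them. In the second, a falling element follows all larger elements, and a rising element precedes them.

Let $(i,j)$ be the southeasternmost box of diagonal $m$. The first $m$ boundary steps end at its southeast corner. So the row labels in the first arc are $b_1,\dots,b_i$, and the column labels in the second are $e_1,\dots,e_j$. All other rows and columns of the grid are zero, and deleting them leaves $f[i,j]$. Therefore
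$$\text{the diagonal of }\mathrm{RSK}_{\lambda,c}(f)\text{ with southeasternmost box }(i,j)\text{ is }\operatorname{sh}f[i,j].\tag{1}$$
Gansner's map $\mathrm{RSK}_\lambda$ is defined by the same formula with no reordering.

The box $(i,j)$ is a corner of $f[i,j]$. It is the southeast or northwest corner if $\rho_i\sigma_j=+$, and the southwest or northeast corner if $\rho_i\sigma_j=-$. We call these corners of *type $+$* and *type $-$*, respectively.

## 3. Two corner identities

Let $G$ be a finite directed graph with nonnegative arc weights. A *flow* is any function $\phi$ from the arcs to $\mathbb N$. Its *boundary* is the formal sum of vertices
$$\sum_e\phi(e)\bigl(\operatorname{head}(e)-\operatorname{tail}(e)\bigr).$$
Its *weight* is the total weight of the arcs with $\phi(e)>0$, each counted once. Let $W(d)$ be the largest weight of a flow with boundary $d$, or $-\infty$ if there is none.

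**Lemma 2.** *Let $G$ be drawn without crossings in a disc, with distinct vertices $v_1,v_2,v_3,v_4$ on the bounding circle in this order. Fix $d$ and put $W_{pq}=W(d+v_p+v_q)$. Then*
$$W_{13}+W_{24}=\max(W_{12}+W_{34},\;W_{14}+W_{23}).$$

*Proof.* Let $\{p,q,p',q'\}=\{1,2,3,4\}$. We bound $W_{pq}+W_{p'q'}$ from above, so we may assume that it is finite. Let $\phi$ and $\psi$ attain $W_{pq}$ and $W_{p'q'}$.

Form a multigraph $H$ with $|\phi(e)-\psi(e)|$ copies of each arc $e$, reversed when $\phi(e)<\psi(e)$. In $H$, outdegree minus indegree is $1$ at $v_{p'}$ and $v_{q'}$, is $-1$ at $v_p$ and $v_q$, and is $0$ elsewhere. Walk along unused arcs of $H$ until stuck, first from $v_{p'}$ and then from $v_{q'}$. The two walks end at $v_p$ and $v_q$, in some order.

Suppose $H$ has a directed path from $v_{p'}$ to $v_p$, which we may take to be simple. On each of its arcs, move one unit from the larger of $\phi(e),\psi(e)$ to the smaller. This exchanges $v_p$ and $v_{p'}$ in the two boundaries. On no arc does it reduce the number of nonzero values among $\phi(e),\psi(e)$. Hence
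$$W_{pq}+W_{p'q'}\le W_{p'q}+W_{pq'}.$$

Take $\{p,q\}=\{1,3\}$. There is a path from $v_2$ to $v_1$ or to $v_3$, which proves "$\le$".

Take $\{p,q\}=\{1,2\}$. Either the walk from $v_3$ ends at $v_2$, or the walks go from $v_3$ to $v_1$ and from $v_4$ to $v_2$. In the second case they share a vertex, by planarity. In both cases there is a directed path from $v_3$ to $v_2$, so $W_{12}+W_{34}\le W_{13}+W_{24}$. Exchanging the indices $2$ and $4$ gives the remaining inequality. ∎

From now on, $A_k,B_k,K_k,N_k$ denote the $k$th partial sums of sequences $\alpha,\beta,\kappa,\nu$, respectively. They are $0$ for $k=0$.

**Lemma 3.** *Let $z$ be a corner of a matrix $X$ over $\mathbb N$, with entry $a$, and let $\nu=\operatorname{sh}X$. Let $\alpha$, $\beta$ and $\kappa$ be the values of $\operatorname{sh}$ after deleting the row of $z$, the column of $z$, and both. Then*
$$|\nu|+|\kappa|=|\alpha|+|\beta|+a.\tag{2}$$
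*According to the type of $z$, we also have, for all $k\ge1$,*
$$N_k+K_{k-1}=a+\max(A_{k-1}+B_k,\;A_k+B_{k-1}),\tag{$3^+$}$$
$$N_k+K_k=\max(N_{k+1}+K_{k-1},\;A_k+B_k).\tag{$3^-$}$$

*Proof.* Equation (2) follows by summing entries. If $X$ has only one row or column, then $\kappa=0$, $\{\alpha,\beta\}=\{0,(w)\}$ and $\nu=(w+a)$ for some $w$, and both identities hold. For $k=1$, identity $(3^+)$ reads $N_1=a+\max(A_1,B_1)$, which is clear. We exclude these cases, and rotate $X$ if necessary so that $z$ is in the bottom row.

*The network.* Replace each cell by a short arc pointing southeast, weighted by its entry. Join its head, by arcs of weight $0$, to the tails of the cells to its right and below it. In type $+$, omit the cell $z$. Mark four vertices as follows:
$$\text{type }+:\quad\begin{array}{ccc|c}s&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&t&y\\ \hline \cdot&\cdot&x&z\end{array}\qquad\qquad\text{type }-:\quad\begin{array}{c|ccc}y&s&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&t\\ \hline z&\cdot&\cdot&x\end{array}$$
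Here $s$ is the tail of its cell, and $t,x$ are the heads of theirs. The vertex $y$ is a head in type $+$ and a tail in type $-$. The network is planar. The marked vertices lie on its outer boundary, in the order $s,y,t,x$ in type $+$ and $y,s,t,x$ in type $-$.

Put $d_k=k(t-s)$ and $\xi=x-t$. Put $\eta=y-t$ in type $+$ and $\eta=s-y$ in type $-$. The network is acyclic, so a flow with boundary $d_k$ is a sum of $k$ paths from $s$ to $t$. Thus $W(d_k)=K_k$ for $k\ge0$. Adding $\xi$ or $\eta$ to the boundary moves one endpoint of one path to $x$ or $y$. We claim that, for $k\ge1$,
$$W(d_k+\eta)=A_k,\qquad W(d_k+\xi)=B_k,\qquad W(d_k+\xi+\eta)=\begin{cases}N_k-a&\text{type }+,\ k\ge2,\\ N_k&\text{type }-.\end{cases}\tag{4}$$

*Proof of (4).* In each case the $k$ paths lie in the relevant submatrix. This gives "$\le$"; for $N_k-a$, first extend the path ending at $x$ to $z$.

For "$\ge$", take $k$ optimal paths from the northwest to the southeast corner of the relevant submatrix, and drop $z$ from them in type $+$. The paths ending at $x$ meet the bottom row in nested segments. Keep one with the longest segment. Divert each of the others, just before it enters the bottom row, straight right to $t$. The union loses no cell.

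Treat the paths with endpoint $y$ in the same way. Keep one with the longest segment in the column of $z$. Shift the segments of the others to the adjacent column, so that they end at $t$ in type $+$ and start at $s$ in type $-$.

The endpoints are now as required, with one possible exception: for $N_k-a$, one of $x,y$ may be unused. Since $k\ge2$, some path then ends at $t$, and we extend it to the unused vertex. This proves (4).

*Conclusion.* Apply Lemma 2 with the following data. The six values come from (4) and $W(d_k)=K_k$.

| type | $v_1,v_2,v_3,v_4$ | $d$ | $W_{13}$ | $W_{24}$ | $W_{12}$ | $W_{34}$ | $W_{14}$ | $W_{23}$ |
|---|---|---|---|---|---|---|---|---|
| $+$ | $s,y,t,x$ | $d_k-2t$ | $K_{k-1}$ | $N_k-a$ | $A_{k-1}$ | $B_k$ | $B_{k-1}$ | $A_k$ |
| $-$ | $y,s,t,x$ | $d_k-t-y$ | $K_k$ | $N_k$ | $K_{k-1}$ | $N_{k+1}$ | $B_k$ | $A_k$ |

The results are $(3^+)$ and $(3^-)$. ∎

## 4. Each identity defines a bijection

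Fix partitions $\alpha,\beta$, and put $m_k=\min(\alpha_k,\beta_k)$ and $M_k=\max(\alpha_k,\beta_k)$. Define two sets of integer sequences:
$$D(\alpha,\beta)=\{\kappa:\ M_{k+1}\le\kappa_k\le m_k\text{ for all }k\ge1\},$$
$$U(\alpha,\beta)=\{\nu:\ \nu_k\ge M_k\text{ and }\nu_{k+1}\le m_k\text{ for all }k\ge1\}.$$

**Lemma 4.** *Fix a sign $\pm$. For each $(\kappa,a)\in D(\alpha,\beta)\times\mathbb N$, exactly one finitely supported sequence $\nu$ satisfies (2) and $(3^\pm)$. The map $(\kappa,a)\mapsto\nu$ is a bijection $D(\alpha,\beta)\times\mathbb N\to U(\alpha,\beta)$.*

*Proof. Sign $+$.* The right side of $(3^+)$ is $a+A_{k-1}+B_{k-1}+M_k$. Taking differences shows that $(3^+)$ is equivalent to
$$\nu_1=M_1+a,\qquad \nu_{k+1}=M_{k+1}+m_k-\kappa_k\quad(k\ge1).\tag{5}$$
This translates $a$ and reflects each $\kappa_k$ in the interval $[M_{k+1},m_k]$, so it is a bijection. Equation (2) is $(3^+)$ for large $k$.

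*Sign $-$.* Given $(\kappa,a)$, equation (2) prescribes $N_k$ for all large $k$. This constant value satisfies $(3^-)$ for large $k$, because $a\ge0$. Then $(3^-)$ determines the remaining $N_k$ by descending recursion. Conversely, given $\nu$, equation $(3^-)$ determines $K_1,K_2,\dots$ by ascending recursion, and (2) then determines $a$.

It remains to check that both constructions land in the stated sets. Put $\delta_k=N_k+K_k-A_k-B_k$, so that $\delta_0=0$. For $k\ge1$ we have
$$\min(\delta_k,\ \kappa_k-\nu_{k+1})=0,\qquad \delta_k+(m_k-\kappa_k)=\delta_{k-1}+(\nu_k-M_k).\tag{6}$$
The first equation restates $(3^-)$, and the second holds by definition.

Suppose $\kappa\in D(\alpha,\beta)$. Then $\nu_{k+1}\le\kappa_k\le m_k$. If $\delta_{k-1}=0$, then (6) gives $\nu_k\ge M_k$. Otherwise $\nu_k=\kappa_{k-1}\ge M_k$. So $\nu\in U(\alpha,\beta)$.

Suppose $\nu\in U(\alpha,\beta)$. Then $\kappa_k\ge\nu_{k+1}\ge M_{k+1}$. If $\delta_k=0$, then (6) gives $\kappa_k\le m_k$. Otherwise $\kappa_k=\nu_{k+1}\le m_k$. So $\kappa\in D(\alpha,\beta)$, and in particular $\kappa$ is finitely supported. Finally, $a=\delta_k\ge0$ for large $k$. ∎

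## 5. Proof of Theorem 1

Fix the signs $\rho_i,\sigma_j$. Formula (1) defines a map $\Phi_\lambda$ on fillings of $\lambda$, and with the same signs it defines one for every smaller shape. We show by induction on $|\lambda|$ that $\Phi_\lambda$ is a bijection onto $\mathrm{RPP}(\lambda)$. The empty shape is trivial.

Let $z=(i,j)$ be a removable box of $\lambda$, and put $\mu=\lambda\setminus\{z\}$. The two diagonals next to that of $z$ have southeasternmost boxes $(i-1,j)$ and $(i,j-1)$. Such a diagonal is empty if the box has a coordinate $0$.

Fix an order-preserving filling of the boxes off the diagonal of $z$, and let $\alpha,\beta$ be these two neighbouring diagonals. For $1\le k<\min(i,j)$, the box $(i-k,j-k)$ has $\alpha_k,\beta_k$ to its right and below it. It has $\alpha_{k+1},\beta_{k+1}$ above it and to its left, where a missing box counts as $0$. So in a reverse plane partition its entry ranges over $[M_{k+1},m_k]$. For $k\ge\min(i,j)$ there is no such box, and this interval is $\{0\}$. The entry at $z$ may be any integer at least $M_1$.

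Hence the diagonals that complete the filling to an element of $\mathrm{RPP}(\mu)$ form the set $D(\alpha,\beta)$. Those that complete it to an element of $\mathrm{RPP}(\lambda)$ form $U(\alpha,\beta)$. Lemma 4, with the sign $\rho_i\sigma_j$, therefore gives a bijection
$$T_z:\mathrm{RPP}(\mu)\times\mathbb N\longrightarrow\mathrm{RPP}(\lambda)$$
that changes only the diagonal of $z$.

Let $f$ be a filling of $\lambda$. By induction, $\Phi_\mu(f|_\mu)\in\mathrm{RPP}(\mu)$. By (1), its three relevant diagonals are
$$\alpha=\operatorname{sh}f[i-1,j],\qquad\beta=\operatorname{sh}f[i,j-1],\qquad\kappa=\operatorname{sh}f[i-1,j-1],$$
and $\Phi_\lambda(f)$ is obtained from it by replacing $\kappa$ with $\nu=\operatorname{sh}f[i,j]$. Since $z$ is a corner of $f[i,j]$ of type $\rho_i\sigma_j$, Lemma 3 and the uniqueness in Lemma 4 give
$$\Phi_\lambda(f)=T_z\bigl(\Phi_\mu(f|_\mu),\,f(z)\bigr).\tag{7}$$
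Thus $\Phi_\lambda$ is a composition of bijections. ∎

**Example.** In [6], $\lambda=(5,3,3,2)$, $c=(1,3,4,7,9,8,6,5,2)$, and $f$ has rows $(1,2,1,0,3)$, $(2,1,1)$, $(2,1,3)$, $(3,2)$. At $z=(3,3)$ we have $\alpha=(5,3)$, $\beta=(6,3)$, $\kappa=(4,2)$, $a=3$ and $\rho_3\sigma_3=-$. Equations (2) and $(3^-)$ give
$$N_3=14,\qquad N_2=\max(18,17)-6=12,\qquad N_1=\max(12,11)-4=8.$$
So $\nu=(8,4,2)$. Rule (5) would give $(9,4,1)$ instead. These are the main diagonals of $\mathrm{RSK}_{\lambda,c}(f)$ and $\mathrm{RSK}_\lambda(f)$ computed in [6].

## 6. Which Coxeter elements give Gansner's map

Let $c_\lambda$ be the cycle $(b_1,\dots,b_\ell,e_1,\dots,e_{\lambda_1})$. This is the element described in [6] by its initial and final transpositions.

**Theorem 5.**

1. *Two Coxeter elements give the same map $\mathrm{RSK}_{\lambda,c}$ if and only if they give the same sign $\rho_i\sigma_j$ to every box $(i,j)\in\lambda$ with $i,j\ge2$.*
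2. *Both $c_\lambda$ and $c_\lambda^{-1}$ give $\mathrm{RSK}_\lambda$.*
3. *If $\lambda$ is a hook, all $2^{n-2}$ Coxeter elements give $\mathrm{RSK}_\lambda$. Otherwise exactly $2^{1+(\lambda_1-\lambda_2)+(\lambda'_1-\lambda'_2)}$ of them do.*

*In particular, the element giving $\mathrm{RSK}_\lambda$ is unique up to inversion if and only if either $|\lambda|\le2$, or both $\lambda_1=\lambda_2$ and $\lambda'_1=\lambda'_2$.*

*Proof.* Part 1. By (7), the signs of the boxes determine the map. In the first row and column the two rules agree, so the signs there do not matter.

Conversely, let $(i,j)\in\lambda$ with $i,j\ge2$. Let $f$ be $1$ at $(1,1)$ and $(i,j)$, and $0$ elsewhere. After reordering, these two boxes lie on a common path exactly when $\rho_i\sigma_j=+$. By (1), the output diagonal through $(i,j)$ is then $(2)$, and otherwise it is $(1,1)$. So the map determines the sign.

Part 2. For $c_\lambda$ all the $\rho_i$ and $\sigma_j$ are $+$, so there is no reordering. Inverting $c$ changes every $\rho_i$ and $\sigma_j$ with $i,j\ge2$, and so preserves their products.

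Part 3. A hook has no box with $i,j\ge2$, so there is no condition. For any other shape, parts 1 and 2 give the condition
$$\rho_2=\dots=\rho_{\lambda'_2}=\sigma_2=\dots=\sigma_{\lambda_2}.$$
This common sign is free, as are the remaining $\lambda'_1-\lambda'_2$ row signs and $\lambda_1-\lambda_2$ column signs.

The last assertion follows from these counts, since $n=|\lambda|+1$ for a hook. ∎

For example, when $\lambda=(3)$, all four Coxeter elements of $\mathfrak S_4$ send a filling to its sequence of partial sums. So the uniqueness clause of [6, Theorem 1] needs the restriction in Theorem 5.
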